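\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[a4paper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem2}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition2}{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
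\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\title{Continuum limits of\\ finite-range lattice Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all Fourier multipliers on $\bR^d$, $d\geq2$, that can be obtained by rescaling one bounded self-adjoint operator of finite range on $\bZ^d$. No periodicity, ergodicity, or sign condition is imposed. The norm resolvent limits are exactly the homogeneous elliptic differential operators. More generally, every norm resolvent limit is a local operator, under an optimal condition on the decay exponent of the hopping. In contrast, every homogeneous multiplier of degree $\alpha>1$ is a strong resolvent limit. In particular, a fixed finite-range Hamiltonian can have the large-scale dynamics and the low-energy density of states of a fractional Laplacian. In norm, a finite-range model can imitate a non-local operator of this kind on all lengths from $\ell$ to $\ell^{\sigma}$ if $\sigma<\alpha$, but not if $\sigma>\alpha$.
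\end{abstract}

{\narrower\noindent\small\textbf{Keywords:} continuum limit, resolvent convergence, Fourier multiplier, fractional Laplacian, locality.\\
\textbf{2020 Mathematics Subject Classification:} 47A10, 47A58, 47B39 (35R11, 42B15).\par}

\section{Introduction}

Write $\cH=L^2(\bR^d)$ and $\ell^2=\ell^2(\bZ^d)$. By a \emph{lattice Hamiltonian} we mean any bounded self-adjoint operator $A$ on $\ell^2$. It has \emph{range} at most $K$ if $A(x,y)=0$ for $\abs{x-y}>K$. For a mesh size $h>0$, the \emph{standard embedding} is the isometry
\begin{equation}\label{std}
J_h\colon\ell^2\to\cH,\qquad J_hu=h^{-d/2}\sum_{n\in\bZ^d}u(n)1_{hn+[0,h)^d},
\end{equation}
and the corresponding discretization operator is $K_h=J_h^{\ast}$. The Fourier multiplier with symbol $G$ is denoted by $G(D)$. Symbols are identified if they agree almost everywhere. A symbol is \emph{homogeneous} of degree $\alpha$ if $G(t\xi)=t^{\alpha}G(\xi)$ for $t>0$, and a homogeneous polynomial is \emph{elliptic} if it vanishes only at the origin.

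\begin{definition2}
Let $\alpha>0$. A self-adjoint operator $H$ on $\cH$ is the \emph{norm limit} of $A$ with exponent $\alpha$ if
\begin{equation}\label{conv}
J_h(h^{-\alpha}A-\I)^{-1}K_h\to(H-\I)^{-1}\quad\text{as $h\to0$}
\end{equation}
in operator norm. It is the \emph{strong limit} if \eqref{conv} holds strongly.
\end{definition2}

Cornean, Garde, and Jensen~\cite{CGJ} showed that the fractional Laplacian $\abs{D}^{\alpha}$ is the norm limit of the corresponding power of the discrete Laplacian. Unless $\alpha$ is an even integer, that operator couples arbitrarily distant sites, with amplitudes of order $\abs{x-y}^{-d-\alpha}$. One expects this to be unavoidable, on the principle that short-range lattice models have local continuum limits. For translation invariant $A$ the principle is just Taylor's formula. We settle the question for arbitrary $A$, which may be disordered, quasiperiodic, or hierarchical. The answer depends on the topology.

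\begin{theorem2}
Let $d\geq2$, let $\alpha>0$, and let $G\colon\bR^d\to\bR$ be measurable. Consider limits with exponent $\alpha$ of lattice Hamiltonians $A$ of finite range.
\begin{enumerate}[\rm(i)]
\item $G(D)$ is a norm limit if and only if $G$ is an elliptic homogeneous polynomial of degree $\alpha$.
\item $G(D)$ is a strong limit if and only if $G$ is homogeneous of degree $\alpha$, and either $\alpha>1$ or $G$ is a polynomial.
\item $G(D)$ is the strong limit of some $A\geq0$ if and only if $G\geq0$ is homogeneous of degree $\alpha$, and either $\alpha>2$ or $G$ is a polynomial.
\end{enumerate}
\end{theorem2}

The proof is completed in section~\ref{sec:class}. Behind (i) lies a more general result, Theorem~\ref{thm-local}. If $\abs{A(x,y)}\leq C(1+\abs{x-y})^{-d-\beta}$ for some $\beta>\alpha$, then every norm limit of $A$ is a local operator. This holds in all dimensions and for a wide class of embeddings, and nothing is assumed about the limit.

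For the fractional Laplacian $\abs{D}^{\alpha}$, with $d\geq2$ and $\alpha$ not an even integer, the results read as follows.
\begin{itemize}
\item The decay exponent $d+\alpha$ of the discretization in~\cite{CGJ} cannot be improved by any lattice Hamiltonian, if norm convergence is required.
\item For $\alpha>1$ there is a fixed finite-range $A$ whose rescaled dynamics converges to the fractional Schr\"odinger dynamics. Its density of states at low energy is that of $\abs{D}^{\alpha}$ (Theorem~\ref{thm-ids}). For $\alpha\leq1$ there is no such $A$.
\item This $A$ misses norm convergence only narrowly. Changing it near the points of an $h$-dependent sublattice, whose spacing diverges even in continuum units, gives norm convergence (Theorem~\ref{thm-defect}).
\item For $\alpha>1$, a finite-range model can be accurate in norm for all mesh sizes in $[h^{\sigma},h]$ if $\sigma<\alpha$, and it cannot if $\sigma>\alpha$ (Theorem~\ref{thm-window}).
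\end{itemize}
Bounded uniformly continuous potentials can be added in all convergence statements, see Remark~\ref{rem-V}. The Hamiltonians we construct are aperiodic, and we do not give rates of convergence.

Norm resolvent continuum limits were established by Nakamura and Tadano~\cite{NT} for Schr\"odinger operators, in~\cite{CGJ} for Fourier multipliers, and by Mikami, Nakamura, and Tadano~\cite{MNT} for general lattices and elliptic operators. These papers study given discretizations. Kirkpatrick, Lenzmann, and Staffilani~\cite{KLS} proved, for translation invariant chains, that slowly decaying interactions lead to a fractional Laplacian and rapidly decaying ones to the Laplacian. Non-local limits of networks with random long bonds are obtained in~\cite{DHH}.

Local models with non-local effective behaviour are known in other settings. The extension of Caffarelli and Silvestre~\cite{CS} uses an additional dimension. In homogenization, thin fibres of diverging conductivity produce non-local terms, see Mosco~\cite{M} and Camar-Eddine and Seppecher~\cite{CES}. There the medium changes along the sequence and its contrast is unbounded. In (ii) one bounded operator on $\bZ^d$ serves at all scales. The thresholds $1$ and $2$ correspond to familiar lower bounds on dynamical exponents, which come from the finite speed of propagation~\cite{LR} and from frustration-freeness~\cite{MSW}. Their necessity is the easy part of (ii) and (iii).

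Several tools are borrowed. Off-diagonal decay is measured by smoothness under modulations, as in Gr\"ochenig and Klotz~\cite{GK}. The iteration over scales is in the spirit of Avellaneda and Lin~\cite{AL}, although here regularity passes from the lattice to the limit. The multiscale decomposition is of the kind used in fast algorithms~\cite{BCR}. It is realized by the standard device of writing an operator as a Schur complement, with wires playing the part of the fibres in~\cite{CES}.

Section~\ref{sec:emb} contains preliminaries on embeddings. Section~\ref{sec:local} proves the locality results. In section~\ref{sec:real} we construct the finite-range Hamiltonians and finish the classification. Section~\ref{sec:spec} treats sparse defects, the density of states, and the range of scales.

\section{Embeddings and moduli of smoothness}\label{sec:emb}

Let $x$ denote the position operator, on $\cH$ or on $\ell^2$. For a bounded operator $X$ on either space put
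\begin{equation*}
X^k=\e^{\I k\cdot x}X\e^{-\I k\cdot x},\qquad \delta_kX=X^k-X,\qquad
\omega_j(X;t)=\sup_{\abs{k}\leq t}\norm{\delta_k^jX},
\end{equation*}
where $k\in\bR^d$. We use the Leibniz rule
\begin{equation}\label{leibniz}
\delta_k^j(XY)=\sum_{l=0}^j\binom{j}{l}(\delta_k^lX)(\delta_k^{j-l}Y)^{lk}
\end{equation}
and Marchaud's inequality
\begin{equation}\label{marchaud}
\omega_j(X;t)\leq C_Nt^j\int_t^{\infty}\omega_N(X;u)u^{-j-1}\di u,\qquad 1\leq j<N.
\end{equation}
For bounded uniformly continuous functions on $\bR$ this inequality is classical, see \cite[Chapter~2, \S8]{DL}. The operator version follows by applying it to $s\mapsto\ip{f}{X^{se}g}$ with $\abs{e}=1$.

The locality theorem allows the following embeddings.

\begin{assumption}\label{ass-emb}
The operators $J_h\colon\ell^2\to\cH$ and $K_h\colon\cH\to\ell^2$ are uniformly bounded, $K_hJ_h=I$, and
\begin{equation*}
\norm{\e^{\I k\cdot x}J_h-J_h\e^{\I hk\cdot x}}+\norm{K_h\e^{\I k\cdot x}-\e^{\I hk\cdot x}K_h}\to0\quad\text{as $h\to0$},
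\end{equation*}
uniformly for $k$ in bounded sets.
\end{assumption}

This covers \eqref{std}, and also the biorthogonal embeddings of~\cite{CGJ} when both generating functions are $O((1+\abs{x})^{-\tau})$ with $\tau>d$. The embeddings may contain arbitrary site-dependent phases. For $\norm{X}\leq1$ and bounded $t$, the assumption and the identity $X=K_h(J_hXK_h)J_h$ give
\begin{equation}\label{transfer}
\omega_j(J_hXK_h;t)\leq C\omega_j(X;ht)+o(1),\qquad
\omega_j(X;ht)\leq C\omega_j(J_hXK_h;t)+o(1)
\end{equation}
as $h\to0$, uniformly in $X$. For the standard embedding $C=1$. \emph{The standard embedding is used unless Assumption~{\rm\ref{ass-emb}} is mentioned.}

\begin{remark}\label{rem-V}
Under Assumption~\ref{ass-emb} the map $X\mapsto J_hXK_h$ is multiplicative. By Neumann series, \eqref{conv} therefore extends from $\I$ to the whole upper half-plane. For the standard embedding the operators in \eqref{conv} are normal, so their adjoints converge too. This covers the lower half-plane.

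Let $V$ be real, bounded, and uniformly continuous, and put $V_h(n)=V(hn)$. Then $\norm{VJ_h-J_hV_h}\to0$. Expanding in $V$ at a point with $\operatorname{Im}z>\norm{V}_{\infty}$ shows that \eqref{conv} implies the same kind of convergence of $h^{-\alpha}A+V_h$ to $H+V$. As usual, the unitary groups then converge strongly. These arguments also apply if $A$ depends on $h$.
\end{remark}

On $\ell^2$ we let $D$ denote the quasi-momentum, with values in $\bT^d=[-\pi,\pi)^d$. We write $\Pi_t$ for the projection onto $\abs{D}\leq t$.

\begin{lemma}\label{lem-ti}
Let $g\colon\bT^d\to\bR$ be bounded and measurable, with $h^{-\alpha}g(h\xi)\to G(\xi)$ almost everywhere. Then $G(D)$ is the strong limit of $g(D)$. It is the norm limit if the convergence is locally uniform and $\abs{g(\theta)}\geq c\abs{\theta}^{\alpha}$ for some $c>0$.
\end{lemma}
\begin{proof}
Let $I_h$ be the band-limited interpolation, which maps $\ell^2$ isometrically onto the functions with Fourier support in $h^{-1}\bT^d$. Then $I_h^{\ast}J_h$ is the multiplier with symbol $\int_{[0,1)^d}\e^{-\I\theta\cdot y}\di y$, whose real part is $1+O(\abs{\theta}^2)$. Hence
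\begin{equation}\label{JI}
\norm{(J_h-I_h)\Pi_t}\leq Ct.
\end{equation}
Let $X_h=(h^{-\alpha}g(D)-\I)^{-1}$. The symbol of $I_hX_hI_h^{\ast}$ converges boundedly and almost everywhere to $(G-\I)^{-1}$. By \eqref{JI} we get \eqref{conv} on functions with compact Fourier support, and then on $\cH$ by density. Under the additional hypotheses the symbols converge uniformly and $\norm{(I-\Pi_{Rh})X_h}\leq CR^{-\alpha}$, so \eqref{JI} gives convergence in norm.
\end{proof}

\begin{lemma}\label{lem-hom}
If $G(D)$ is a strong limit with exponent $\alpha$, then $G$ is homogeneous of degree $\alpha$. If it is a norm limit, then also $\abs{G(\xi)}\to\infty$ as $\abs{\xi}\to\infty$.
\end{lemma}
\begin{proof}
We have $J_{th}=U_tJ_h$, where $U_tf=t^{-d/2}f(\cdot/t)$. Comparing the limits along $h$ and $th$ gives $G(\xi)=t^{-\alpha}G(t\xi)$ almost everywhere for each $t$. By Fubini's theorem $G$ has a homogeneous representative. For fixed $h$ we have $\norm{1_{\{\abs{D}>R\}}J_h}\to0$ as $R\to\infty$. A norm limit $(G(D)-\I)^{-1}$ inherits this property.
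\end{proof}

\section{Locality of continuum limits}\label{sec:local}

In this section $d\geq1$ and $R_h=(h^{-\alpha}A-\I)^{-1}$. The Combes--Thomas estimate for a finite-range $A$ only localizes $R_h$ on the length $h^{-\alpha}$, which for $\alpha>1$ is infinite in continuum units. We show that a weak form of localization on the length $h^{-1}$ improves itself, provided that it holds at every scale.

\begin{lemma}\label{lem-step}
Let $N$ be an integer, $0<\beta<N$, $\lambda\geq1$, $r>0$, and $0<\delta\leq1$. For a lattice Hamiltonian $X$ put $R=(X-\I)^{-1}$ and $R'=(\lambda X-\I)^{-1}$. Assume that $\omega_1(R;r)\leq\delta$, and that $\omega_N(R;rt)\leq Mt^{\beta}$ for $0<t\leq1$. Then
\begin{equation*}
\omega_N(R';rt)\leq\bigl((\lambda+C\delta)M+C\delta^{2-N}\bigr)t^{\beta},\qquad 0<t\leq1,
\end{equation*}
where $C$ depends only on $N$, $\beta$, and $\lambda$.
\end{lemma}
\begin{proof}
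Fix $t$, write $\omega_j(\cdot)=\omega_j(\,\cdot\,;rt)$, and put $m=(M+\delta^{1-N})t^{\beta}$. For $u\leq1$ we have $\omega_N(R;ru)\leq2^{N-1}\delta$, and therefore
\begin{equation*}
\omega_N(R;ru)\leq C\delta^{1-j/N}(Mu^{\beta})^{j/N},\qquad 1\leq j\leq N.
\end{equation*}
For $u>1$ we have $\omega_N(R;ru)\leq2^N$. Since $\beta j/N<j$, inequality \eqref{marchaud} gives
\begin{equation}\label{interp}
\omega_j(R)\leq C\delta^{1-j/N}(Mt^{\beta})^{j/N}+Ct^j\leq C\delta^{1-j/N}m^{j/N},\qquad1\leq j<N.
\end{equation}

Let $Z=\lambda+\I(\lambda-1)R=(\lambda X-\I)(X-\I)^{-1}$. Then $\norm{Z^{-1}}\leq1$, $R'Z=R$, and $I-\I(\lambda-1)R'=\lambda Z^{-1}$. Applying \eqref{leibniz} to $R'Z=R$ yields
\begin{equation*}
(\delta_k^jR')Z^{jk}=\lambda Z^{-1}\delta_k^jR-\I(\lambda-1)\sum_{0<l<j}\binom{j}{l}(\delta_k^lR')(\delta_k^{j-l}R)^{lk}.
\end{equation*}
Thus
\begin{equation}\label{recur}
\omega_j(R')\leq\lambda\omega_j(R)+C\sum_{0<l<j}\omega_l(R')\omega_{j-l}(R).
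\end{equation}
By induction on $j$, the final bound in \eqref{interp} also holds for $R'$. For $j=N$ each product in \eqref{recur} is then at most $C\delta m$. Hence $\omega_N(R')\leq\lambda Mt^{\beta}+C\delta m$.
\end{proof}

The essential point is that the estimate is linear in $M$, with leading coefficient $\lambda$ whatever the value of $\beta$. For a given $r>0$ define
\begin{equation*}
M_h=\sup_{0<t\leq1}t^{-\beta}\omega_N(R_h;hrt).
\end{equation*}

\begin{corollary}\label{cor-step}
Let $\alpha<\beta<N$ and $0<\kappa<\beta-\alpha$. There are $\delta>0$ and $C_{\ast}$, depending only on these four numbers, such that
\begin{equation*}
\omega_1(R_h;hr)\leq\delta\quad\text{implies}\quad M_{h/2}\leq2^{-\kappa}M_h+C_{\ast}.
\end{equation*}
\end{corollary}
\begin{proof}
Lemma~\ref{lem-step} with $\lambda=2^{\alpha}$, and with $hr$ and $t/2$ in place of $r$ and $t$, gives $M_{h/2}\leq2^{-\beta}((2^{\alpha}+C\delta)M_h+C\delta^{2-N})$. Now take $\delta$ small.
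\end{proof}

We call $H$ \emph{local} if $\supp Hf\subseteq\supp f$ for all $f$ in the domain of $H$.

\begin{lemma}\label{lem-crit}
Let $H$ be self-adjoint on $\cH$ and let $\alpha<\beta<N$.
\begin{enumerate}[\rm(i)]
\item Assume that, along a sequence $\ve\to0^+$,
\begin{equation}\label{crit}
\omega_N((\ve H-\I)^{-1};t)\leq C\ve^{\beta/\alpha}t^{\beta},\qquad t>0.
\end{equation}
Then $H$ is local. If $H=G(D)$, then $G$ is a polynomial.
\item Let Assumption~{\rm\ref{ass-emb}} hold, let $H$ be the strong limit of $A$, and let $h_n=2^{-n}h_0$. If $\omega_N(R_{h_n};h_nt)\leq Ct^{\beta}$ for all $n\geq0$ and $t>0$, then \eqref{crit} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $f$ be in the domain of $H$, and let $g\in\cH$ be supported at distance greater than $\rho>0$ from $\supp f$. Take a Schwartz function $\phi$ with integral one and with Fourier transform supported in the ball of radius $\rho$. Then $\int\ip{g}{X^{lk}f}\phi(k)\di k=0$ for $l\geq1$. This is clear if $X$ is a Hilbert--Schmidt operator, and it follows for all bounded $X$ by strong approximation. Consequently
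\begin{equation*}
\abs{\ip{g}{Xf}}=\Bigl\lvert\int\ip{g}{(\delta_k^NX)f}\phi(k)\di k\Bigr\rvert .
\end{equation*}
For $X=(\ve H-\I)^{-1}$ the right side is $o(\ve)$ by \eqref{crit}, while $Xf=\I f+\ve Hf+o(\ve)$. Hence $\ip{g}{Hf}=0$, and $H$ is local.

Let $H=G(D)$. On symbols, $\delta_k$ is the difference operator with step $-k$. Dividing \eqref{crit} by $\ve$ and letting $\ve\to0$ gives $\delta_k^NG=0$ almost everywhere, for every $k$. By \eqref{marchaud} and \eqref{crit} the function $(\ve G-\I)^{-1}$ has a continuous representative, so $G$ is bounded on some ball. There all its distributional derivatives of order $N$ vanish, so it agrees with a polynomial $P$ of degree less than $N$. If $G-P$ vanishes on a ball, the equations $\delta_k^N(G-P)=0$ with rational $k$ show that it vanishes on the concentric ball with $1+1/N$ times the radius. Thus $G=P$.

(ii) Let $\ve=2^{-p\alpha}$ with $p$ a positive integer. Then $(\ve h_n^{-\alpha}A-\I)^{-1}=R_{h_{n-p}}$, so $J_{h_n}R_{h_{n-p}}K_{h_n}\to(\ve H-\I)^{-1}$ strongly by Remark~\ref{rem-V}. Also $\omega_N(R_{h_{n-p}};h_nt)\leq C(2^{-p}t)^{\beta}$. Now use \eqref{transfer} and the lower semicontinuity of the norm.
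\end{proof}

\begin{theorem}\label{thm-local}
Let Assumption~{\rm\ref{ass-emb}} hold, and let $A$ be a lattice Hamiltonian with
\begin{equation*}
\abs{A(x,y)}\leq C(1+\abs{x-y})^{-d-\beta}\quad\text{for some $\beta>\alpha$}.
\end{equation*}
If $H$ is the norm limit of $A$ with exponent $\alpha$, then $H$ is local. If moreover $H=G(D)$, then $G$ is a polynomial.
\end{theorem}
\begin{proof}
Fix an integer $N>\beta$. Summing over the diagonals of $A$ gives
\begin{equation*}
\omega_j(A;t)\leq C\sum_{n\in\bZ^d}(1+\abs{n})^{-d-\beta}\min\{2,\abs{n}t\}^j\leq Ct^{\beta j/N},\qquad1\leq j\leq N.
\end{equation*}
Applying \eqref{leibniz} to $R_h(h^{-\alpha}A-\I)=I$, we get by induction the same bounds for $R_h$, with constants depending on $h$. In particular $M_h<\infty$ for every $h$ and $r$.

Take $\kappa$ and $\delta$ as in Corollary~\ref{cor-step}, and let $\delta'>0$. Choose $h_0$ such that for $h\leq h_0$ the error in \eqref{conv} is at most $\delta'$, and so are the terms $o(1)$ in \eqref{transfer} for $j=1$ and $t\leq1$. Choose $r\in(0,1]$ with $\omega_1(R_{h_0};h_0r)\leq\delta'$. By \eqref{transfer} we first obtain $\omega_1((H-\I)^{-1};r)\leq C\delta'$, and then
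\begin{equation*}
\omega_1(R_h;hr)\leq C\delta'\leq\delta\quad\text{for all $h\leq h_0$},
\end{equation*}
if $\delta'$ is small. This is the only use of norm convergence.

Corollary~\ref{cor-step} now shows that $M_{h_n}$ is bounded for $h_n=2^{-n}h_0$. Since also $\omega_N(R_h;\cdot)\leq2^N$, Lemma~\ref{lem-crit} applies.
\end{proof}

For small exponents strong convergence is enough.

\begin{proposition}\label{prop-small}
Let $G(D)$ be the strong limit with exponent $\alpha$ of a finite-range $A$. Assume that $\alpha\leq1$, or that $\alpha\leq2$ and $A\geq0$. Then $G$ is a polynomial.
\end{proposition}
\begin{proof}
Let $h\leq1$ and $\abs{e}=1$, and let $A_j$ be the $j$th derivative of $s\mapsto A^{se}$ at zero. Then $\norm{A_j}\leq C_j$. The derivatives of $s\mapsto R_h^{hse}$ at zero are finite sums of products of operators $h^{j-\alpha}A_j$, $j\geq1$, each placed between two resolvents $R_h$. If $\alpha\leq1$, they are bounded uniformly in $h$.

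If $\alpha\leq2$ and $A\geq0$, only the factor with $j=1$ needs attention. Taylor's formula gives $0\leq A^{\pm he}\leq A\pm hA_1+Ch^2$, so
\begin{equation*}
\pm h^{1-\alpha}A_1\leq C(h^{-\alpha}A+I).
\end{equation*}
Since $(h^{-\alpha}A+I)R_h$ is uniformly bounded, the derivatives are again uniformly bounded. In both cases $\omega_3(R_h;ht)\leq C\min\{t^3,1\}\leq Ct^{5/2}$, and Lemma~\ref{lem-crit} applies.
\end{proof}

\section{Finite-range realization of Fourier multipliers}\label{sec:real}

Until section~\ref{sec:class} we make the following assumption.

\begin{assumption}\label{ass-G}
Let $d\geq2$ and $\alpha>1$, and let $G\colon\bR^d\to\bR$ be measurable and homogeneous of degree $\alpha$.
\end{assumption}

We call $G$ \emph{positive} if it is also continuous and $G(\xi)>0$ for $\xi\neq0$. The construction has two steps. First $G(D)$ is approximated by a sum of operators, one on each lattice $2^j\bZ^d$. Then these are wired together inside $\bZ^d$.

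\subsection{A multiscale approximation}

Let $(\tau^nu)(x)=u(x+n)$, let $\tau_1,\dots,\tau_d$ be the unit shifts, and put $\nabla_i=\tau_i-I$. The symbol of $\nabla^{\ast}\nabla$ is $\Lambda(\theta)=\sum_i\abs{\e^{\I\theta_i}-1}^2$. Define the block average
\begin{equation*}
(Su)(n)=2^{-d/2}\sum_{e\in\{0,1\}^d}u(2n+e).
\end{equation*}
It satisfies $SS^{\ast}=I$ and $\tau_iS=S\tau_i^2$.

Fix an integer $N>\alpha/2$. For the integers $s\geq s_0\geq1$ choose continuous real functions $G_s$, homogeneous of degree $\alpha$, with $\abs{G_s(\xi)}\leq s\abs{\xi}^{\alpha}$ and $G_s\to G$ almost everywhere. If $G$ is positive, take $s_0$ large and $G_s=G$. Let $s_j\to\infty$ be a sequence starting at $s_0$ with $s_{j+1}-s_j\in\{0,1\}$. It is fixed below. Put $r_j=2^{-s_j}$ and $\rho_j=2^{-j}r_j$.

Let $\eta$ be a continuous, radially non-increasing function, equal to $1$ for $\abs{\xi}\leq\frac12$ and to $0$ for $\abs{\xi}\geq1$. The functions $\chi_j(\xi)=\eta(\xi/\rho_j)-\eta(\xi/\rho_{j+1})$ are non-negative, are supported in $\rho_j/8\leq\abs{\xi}\leq\rho_j$, and sum to one for $0<\abs{\xi}\leq\rho_0/2$. For a constant $C_0>0$ let
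\begin{equation*}
g=C_0\Lambda^N+\sum_{j\geq0}G_{s_j}\chi_j\quad\text{on $\bT^d$}.
\end{equation*}
Then $g$ is continuous and periodic, and $h^{-\alpha}g(h\xi)\to G(\xi)$ almost everywhere. If $G$ is positive, the convergence is locally uniform. In that case we take $C_0$ so large, depending on $s_0$, that $g(\theta)\geq c_G\abs{\theta}^{\alpha}$ with $c_G=\min_{\abs{\xi}=1}G(\xi)$. So Lemma~\ref{lem-ti} applies to $g$.

The function $\gamma_j(\theta)=G_{s_j}(\theta)\chi_j(2^{-j}\theta)$ is supported in $r_j/8\leq\abs{\theta}\leq r_j$ and depends only on the pair $(s_j,s_{j+1})$. By approximating $\gamma_j/\Lambda^N$ uniformly, we choose for each possible pair a real trigonometric polynomial $t_j$, divisible by $\Lambda^N$, with
\begin{equation*}
\abs{t_j-\gamma_j}\leq r_j^{1+\alpha}\Lambda^N.
\end{equation*}
Define
\begin{equation*}
T_J=C_0\Lambda(D)^N+\sum_{j=0}^J2^{-j\alpha}(S^j)^{\ast}t_j(D)S^j .
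\end{equation*}
The $t_j$ are uniformly bounded, so $T=\lim T_J$ exists and $\norm{T-T_J}\leq C2^{-J\alpha}$.

\begin{lemma}\label{lem-T}
We have $\norm{(T-g(D))\Pi_t}=o(t^{\alpha})$ as $t\to0$. If $G$ is positive and $s_0$ is large enough, independently of the rest of the sequence $s_j$, then $T\geq\frac12c_G\abs{D}^{\alpha}$.
\end{lemma}
\begin{proof}
Write $T-g(D)=\sum_jE_j$, where
\begin{equation*}
E_j=2^{-j\alpha}t_j(2^jD)(S^j)^{\ast}S^j-(G_{s_j}\chi_j)(D).
\end{equation*}
This operator commutes with translations by $2^j\bZ^d$. Its Floquet fibre over $\theta\in\bT^d$ is spanned by the frequencies $\xi\in\bT^d$ with $2^j\xi\equiv\theta$ modulo $2\pi$. There it acts as
\begin{equation*}
2^{-j\alpha}\bigl(t_j(\theta)Q-\gamma_j(\theta)P\bigr).
\end{equation*}
Here $P$ is the projection onto the frequency $2^{-j}\theta$, and $Q$, the fibre of $(S^j)^{\ast}S^j$, is also a projection of rank one. The inner product of the two corresponding unit vectors has modulus
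\begin{equation*}
\prod_{i=1}^d\frac{\abs{\sin(\theta_i/2)}}{2^j\abs{\sin(2^{-j-1}\theta_i)}}\geq1-C\abs{\theta}^2.
\end{equation*}
Thus $\norm{Q-P}\leq C\abs{\theta}$, and the fibre of $E_j$ has norm at most
\begin{equation*}
2^{-j\alpha}\bigl(\abs{t_j(\theta)-\gamma_j(\theta)}+C\abs{\theta}\abs{\gamma_j(\theta)}\bigr)
\leq Cs_jr_j\rho_j^{\alpha}\min\{1,\abs{\theta}/r_j\}^{2N}.
\end{equation*}
Every $\xi$ in the fibre satisfies $\abs{\theta}\leq2^j\abs{\xi}$. With
\begin{equation*}
m(t)=C\sum_{j\geq0}s_jr_j\rho_j^{\alpha}\min\{1,t/\rho_j\}^{2N}
\end{equation*}
we therefore have $\norm{(T-g(D))\Pi_t}\leq m(t)$ and $\pm(T-g(D))\leq m(\abs{D})$. Since $\rho_{j+1}\leq\rho_j/2$ and $2N>\alpha$, we get $m(t)\leq Cs_02^{-s_0}t^{\alpha}$, with $C$ depending only on $d$, $\alpha$, and $N$. Since $s_jr_j\to0$, we also get $m(t)=o(t^{\alpha})$.
\end{proof}

Put $c_j=t_j/\Lambda$ for $j\geq1$ and $c_0=(t_0+C_0\Lambda^N)/\Lambda$. Choose a shortest nearest-neighbour path $n_{j,1}=0,n_{j,2},\dots,n_{j,L_j}$ in $\bZ^d$ that visits all frequencies of $c_j$. For $j\geq1$ the numbers $L_j$ and $\norm{c_j}_{\infty}$ depend only on $(s_j,s_{j+1})$. We now let $s_j$ increase so slowly that
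\begin{equation}\label{slow}
L_j+\norm{c_j}_{\infty}\leq C_1(1+j),\qquad j\geq0.
\end{equation}

A \emph{layer} is a pair $\nu=(j,l)$ with $1\leq l\leq L_j$, and $j$ is its \emph{scale}. Layers are ordered lexicographically, and $\nu-1$ is the predecessor of $\nu$. Write $c_j(\theta)=\sum_lc_{j,l}\e^{\I n_{j,l}\cdot\theta}$, assigning each Fourier coefficient to the first visit of the path. Define $Z_{\nu}\colon\ell^2\to\ell^2(\bZ^d;\bC^{2d})$ and a Hermitian matrix $\Gamma_{\nu}$ on $\bC^d\oplus\bC^d$ by
\begin{equation*}
Z_{\nu}u=(\nabla S^ju,\tau^{n_{\nu}}\nabla S^ju),\qquad
\Gamma_{\nu}=2^{-j\alpha-1}\begin{pmatrix}0&c_{\nu}\\ \overline{c_{\nu}}&0\end{pmatrix}.
\end{equation*}
Since $c_j$ is real and $\nabla_iS^j=S^j(\tau_i^{2^j}-I)$, we have
\begin{equation}\label{TZ}
T_J=\sum_{\nu:\,j\leq J}Z_{\nu}^{\ast}\Gamma_{\nu}Z_{\nu},\qquad
\norm{\Gamma_{\nu}}\leq C(1+j)2^{-j\alpha},\qquad
\norm{Z_{\nu}\Pi_t}\leq C\min\{1,2^jt\}.
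\end{equation}

Each $Z_{\nu}$ is computed from its predecessor. Let $(Yv)_i=S(I+\tau_i)v_i$, so that $\nabla S=Y\nabla$ and $\norm{Y}\leq2$. Then $Z_{\nu}=Y_{\nu}Z_{\nu-1}$, where
\begin{equation*}
Y_{\nu}(v,v')=\begin{cases}(Yv,Yv),&l=1,\\ (v,\tau^{n_{\nu}-n_{\nu-1}}v'),&l>1.\end{cases}
\end{equation*}
The matrices $Y_{\nu}(n,n')$ have a uniformly bounded number of non-zero entries in each row and column. If $\nu'<\nu$ have scales $j'$ and $j$, then
\begin{equation}\label{Yprod}
\norm{Y_{\nu}Y_{\nu-1}\cdots Y_{\nu'+1}}\leq\sqrt2\,2^{j-j'}.
\end{equation}

\subsection{The network}

We build a directed graph whose vertices are located at sites of $\bZ^d$. Let $k_j$ be the least power of two with $k_j\geq C_1(1+j)$, and put $p_j=2^{j-1}/k_j$. The sequence $p_j$ is non-decreasing, it takes each value at most twice for $j\geq1$, and $p_j\geq c2^j/(1+j)$. For $\nu=(j,l)$ let $a_{\nu}=(2l-1)p_j$ if $p_j\geq1$, and let $a_{\nu}=0$ for the finitely many other layers. Then $0\leq a_{\nu}<2^j$.

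For each layer $\nu$ and each $n\in\bZ^d$ place a vertex, called a \emph{node}, at
\begin{equation*}
x_{\nu}(n)=a_{\nu}(1,\dots,1)+2^jn.
\end{equation*}
Whenever $Y_{\nu}(n,n')\neq0$, take the shortest lattice path from $x_{\nu-1}(n')$ to $x_{\nu}(n)$ that adjusts the coordinates one after another. It has length at most $C2^j$. Place a new vertex at each of its points, endpoints included, and call this chain a \emph{wire} of layer $\nu$. Draw arrows from the initial node to the first vertex of the wire, then along the wire, and from its last vertex to the final node.

\begin{lemma}\label{lem-cong}
The number of vertices located at one site is uniformly bounded.
\end{lemma}
\begin{proof}
If $p_j\geq1$, the classes $a_{\nu}+2^j\bZ$ of scale $j$ are disjoint and consist of odd multiples of the power of two $p_j$. So each integer lies in boundedly many classes. Each vertex of layer $\nu$ has at least $d-1\geq1$ coordinates in the classes of $\nu-1$ and $\nu$. Hence a site carries vertices of boundedly many layers. Within one layer, the wires through the site end at nodes within distance $C2^j$ of it, and there are boundedly many such wires.
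\end{proof}

Let $\cK$ be the space of square summable $\bC^{2d}$-valued functions on the vertices. It is the orthogonal sum of the spaces $\cK_{\nu}$ carried by the nodes and wires of layer $\nu$. Let $P_{\nu}$ be the restriction to the nodes of layer $\nu$. Put
\begin{equation*}
\vartheta=\tfrac14(\alpha-1)>0,\qquad b_{\nu}=2^{-j(1/2+\vartheta)}.
\end{equation*}
Give the final arrow of each wire the weight $(b_{\nu}/b_{\nu-1})Y_{\nu}(n,n')$, and all other arrows the weight $I$. Define three operators:
\begin{itemize}
\item $M$ on $\cK$ subtracts from the value at each vertex the weighted values at its predecessors.
\item $B\colon\ell^2\to\cK$ places $Z_{(0,1)}u$ on the nodes of the first layer.
\item $\Gamma$ on $\cK$ acts as $b_{\nu}^{-2}\Gamma_{\nu}$ at the nodes of layer $\nu$, and as zero on the wires.
\end{itemize}
All three are bounded, since $b_{\nu}^{-2}\norm{\Gamma_{\nu}}\leq C(1+j)2^{-2\vartheta j}$. The factors $b_{\nu}$ are small enough for the long wires to carry little mass, and large enough for $\Gamma$ to be bounded. The condition $\alpha>1$ is what makes these two requirements compatible.

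On $\ell^2\oplus\cK\oplus\cK$ define the bounded self-adjoint operator
\begin{equation}\label{defA}
\mathsf{A}=\begin{pmatrix}0&0&-B^{\ast}\\0&\Gamma&M^{\ast}\\-B&M&0\end{pmatrix},
\end{equation}
and let $\iota$ be the inclusion of the first summand. A subscript $J$ on $\mathsf{A}$, $M$, or $\Gamma$ denotes the compression to the layers of scale at most $J$. As $I-M_J$ is nilpotent, $M_J$ is invertible. The lower right block $\cD_J$ of $\mathsf{A}_J$ has the inverse
\begin{equation}\label{Dinv}
\cD_J^{-1}=\begin{pmatrix}0&M_J^{-1}\\(M_J^{\ast})^{-1}&-(M_J^{\ast})^{-1}\Gamma_JM_J^{-1}\end{pmatrix}.
\end{equation}
For $u\in\ell^2$ define the corrector
\begin{equation*}
\Phi_Ju=(0,w,\mu),\qquad w=M_J^{-1}Bu,\qquad\mu=-(M_J^{\ast})^{-1}\Gamma_Jw.
\end{equation*}
The function $w$ is constant along each wire, and $P_{\nu}w=b_{\nu}Z_{\nu}u$. So $-B^{\ast}\mu=T_Ju$ by \eqref{TZ}, that is,
\begin{equation}\label{schur}
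\mathsf{A}_J(\iota+\Phi_J)=\iota T_J.
\end{equation}

\begin{lemma}\label{lem-net}
We have $\norm{\cD_J^{-1}}\leq C(1+J)^42^J$. The operators $\Phi_J$ converge in norm to an operator $\Phi$ with $\mathsf{A}(\iota+\Phi)=\iota T$. There is a bounded function $\varphi$, with $\varphi(t)\to0$ as $t\to0$, such that $\norm{\Phi_J\Pi_t}\leq\varphi(t)$ for all $J$ and $t$.
\end{lemma}
\begin{proof}
Let $f\in\cK_{\nu'}$, where $\nu'$ has scale $j'$, and let $v=M_J^{-1}f$. Then $v$ vanishes on the earlier layers. On each wire of layer $\nu'$ it consists of partial sums of $f$ with at most $C2^{j'}$ terms. By the Cauchy--Schwarz inequality, $\norm{P_{\nu'}v}\leq C2^{j'/2}\norm{f}$ and $\norm{v}_{\cK_{\nu'}}\leq C2^{j'}\norm{f}$. For a later layer $\nu$ of scale $j$, \eqref{Yprod} gives
\begin{equation*}
\norm{P_{\nu}v}\leq C\frac{b_{\nu}}{b_{\nu'}}2^{j-j'}2^{j'/2}\norm{f},
\end{equation*}
and $v$ is constant along each wire of that layer. So for all $\nu\geq\nu'$,
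\begin{equation}\label{Minv}
\norm{P_{\nu}M_J^{-1}f}\leq C2^{j/2}\norm{f},\qquad\norm{M_J^{-1}f}_{\cK_{\nu}}\leq C2^j\norm{f}.
\end{equation}
By \eqref{slow} there are at most $C(1+J)^2$ layers of scale at most $J$. Since $\Gamma$ is bounded and acts only on nodes, \eqref{Dinv} and \eqref{Minv} give the bound on $\cD_J^{-1}$.

Now let $u=\Pi_tu$ with $\norm{u}=1$. By \eqref{TZ},
\begin{equation*}
\norm{w}_{\cK_{\nu}}\leq C2^{j/2}b_{\nu}\min\{1,2^jt\}=C2^{-\vartheta j}\min\{1,2^jt\}.
\end{equation*}
Next, $\mu$ is the sum over $\nu$ of the vectors $\mu_{\nu}=-(P_{\nu}M_J^{-1})^{\ast}b_{\nu}^{-1}\Gamma_{\nu}Z_{\nu}u$. From \eqref{Minv} we get $\norm{P_{\nu}M_J^{-1}}\leq C(1+j)2^{j/2}$, and hence
\begin{equation*}
\norm{\mu_{\nu}}\leq C(1+j)^22^{j(1+\vartheta-\alpha)}\min\{1,2^jt\}=C(1+j)^22^{-3\vartheta j}\min\{1,2^jt\}.
\end{equation*}
Since $M$ is triangular, the contributions of layer $\nu$ do not depend on $J\geq j$. Thus we can take
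\begin{equation*}
\varphi(t)=C\sum_{j\geq0}(1+j)^32^{-\vartheta j}\min\{1,2^jt\}.
\end{equation*}
For large $t$ we have $\Pi_t=I$, so the same estimates show that $\Phi_J$ converges in norm. Finally $\mathsf{A}_J\to\mathsf{A}$ strongly, and we can pass to the limit in \eqref{schur}.
\end{proof}

\subsection{Resolvent estimates}

Let $X_h=(h^{-\alpha}g(D)-\I)^{-1}$.

\begin{proposition}\label{prop-res}
\begin{enumerate}[\rm(i)]
\item For every $R>0$,
\begin{equation*}
\norm{\bigl((h^{-\alpha}\mathsf{A}-\I)^{-1}\iota-\iota X_h\bigr)\Pi_{Rh}}\to0\quad\text{as $h\to0$}.
\end{equation*}
\item Let $G$ be positive. Then $\norm{(h^{-\alpha}\mathsf{A}_J-\I)^{-1}-\iota X_h\iota^{\ast}}\to0$ whenever
\begin{equation}\label{regime}
h\to0,\qquad2^Jh\to\infty,\qquad J^42^Jh^{\alpha}\to0.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\ve=h^{\alpha}$.

(i) Lemma~\ref{lem-net} gives
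\begin{equation*}
(\ve^{-1}\mathsf{A}-\I)(\iota+\Phi)X_h=\iota+\ve^{-1}\iota(T-g(D))X_h-\I\Phi X_h.
\end{equation*}
As $X_h$ commutes with $\Pi_{Rh}$, the norm in question is at most $\ve^{-1}\norm{(T-g(D))\Pi_{Rh}}+2\varphi(Rh)$. This tends to zero by Lemmas~\ref{lem-T} and~\ref{lem-net}.

(ii) Put $X=(\ve^{-1}T_J-\I)^{-1}$ and $\cR=(\ve^{-1}\mathsf{A}_J-\I)^{-1}$. By \eqref{regime} we have $\norm{T-T_J}=o(\ve)$, so eventually $T_J+\ve\geq\frac12c_G\abs{D}^{\alpha}$. Hence $\norm{\abs{D}^{\alpha/2}X}^2\leq C\ve$, and
\begin{equation*}
\norm{(I-\Pi_{Rh})X}\leq CR^{-\alpha/2}.
\end{equation*}
The same bound holds for $X^{\ast}$, $X_h$, and $X_h^{\ast}$. The resolvent identity and Lemma~\ref{lem-T} give $\norm{(X-X_h)\Pi_{Rh}}\to0$. Since $R$ is arbitrary, we conclude with Lemma~\ref{lem-net} that
\begin{equation}\label{three}
\norm{X-X_h}+\norm{\Phi_JX}+\norm{\Phi_JX^{\ast}}\to0.
\end{equation}
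By \eqref{schur} we have $(\ve^{-1}\mathsf{A}_J-\I)(\iota+\Phi_J)X=\iota-\I\Phi_JX$. Therefore $\norm{\cR\iota-\iota X}\leq2\norm{\Phi_JX}\to0$.

It remains to estimate $\cR y$ for unit vectors $y$ with $\iota^{\ast}y=0$. From \eqref{Dinv} we get $\mathsf{A}_J\cD_J^{-1}y=y-\iota\Phi_J^{\ast}y$, and so
\begin{equation*}
\cR y=\cR\iota\Phi_J^{\ast}y+\ve(I+\I\cR)\cD_J^{-1}y.
\end{equation*}
The first term tends to zero uniformly in $y$, because $\norm{X\Phi_J^{\ast}}=\norm{\Phi_JX^{\ast}}\to0$ by \eqref{three}. The second term is $O(J^42^Jh^{\alpha})$ by Lemma~\ref{lem-net}.
\end{proof}

We now return to the scalar space $\ell^2$. By Lemma~\ref{lem-cong}, $\mathsf{A}$ is a nearest-neighbour operator with boundedly many components per site. Add idle components, on which it acts as the identity, until each site has exactly $q^d$ components for some integer $q$. Extend $\mathsf{A}_J$ to the same space by the identity. Identify the components at the site $n$ unitarily with the functions on $qn+\{0,\dots,q-1\}^d$, in such a way that the first component goes to the normalized constant function. This defines a unitary map $U$ onto $\ell^2$ with $J_hU\iota=J_{qh}$. Put
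\begin{equation}\label{scalar}
A=q^{-\alpha}U\mathsf{A}U^{\ast},\qquad A_J=q^{-\alpha}U\mathsf{A}_JU^{\ast}.
\end{equation}
These lattice Hamiltonians have uniformly bounded norms and ranges.

\begin{corollary}\label{cor-real}
$G(D)$ is the strong limit of $A$. If $G$ is positive, then
\begin{equation*}
\norm{J_h(h^{-\alpha}A_J-\I)^{-1}K_h-(G(D)-\I)^{-1}}\to0
\end{equation*}
in the regime \eqref{regime}.
\end{corollary}
\begin{proof}
The embedded resolvent of $A$ equals $J_hU((qh)^{-\alpha}\mathsf{A}-\I)^{-1}U^{\ast}K_h$. Let $f$ have Fourier support in the ball of radius $R$, and put $u=I_{qh}^{\ast}f=\Pi_{Rqh}u$. By \eqref{JI} we have $f=J_{qh}u+O(h)$, and thus $U^{\ast}K_hf=\iota u+O(h)$. By Proposition~\ref{prop-res}(i), the embedded resolvent maps $f$ to $J_{qh}X_{qh}K_{qh}f+o(1)$. Lemma~\ref{lem-ti} and density give the first claim.

By Proposition~\ref{prop-res}(ii), the embedded resolvent of $A_J$ equals $J_{qh}X_{qh}K_{qh}+o(1)$ in norm, since the added components contribute only $O(h^{\alpha})$. Lemma~\ref{lem-ti} gives the second claim.
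\end{proof}

\subsection{Proof of the classification}\label{sec:class}

We prove the theorem stated in the introduction.

(i) Necessity follows from Theorem~\ref{thm-local} and Lemma~\ref{lem-hom}. Conversely, an elliptic homogeneous polynomial in $d\geq2$ variables has constant sign, say positive, and even degree $\alpha$. The trigonometric polynomial
\begin{equation*}
G(\sin\theta_1,\dots,\sin\theta_d)+\Lambda(\theta)^{\alpha/2+1}
\end{equation*}
satisfies all hypotheses of Lemma~\ref{lem-ti}.

(ii) Necessity follows from Lemma~\ref{lem-hom} and Proposition~\ref{prop-small}. If $G$ is a homogeneous polynomial, apply Lemma~\ref{lem-ti} to $G(\sin\theta_1,\dots,\sin\theta_d)$. If $\alpha>1$, use Corollary~\ref{cor-real}.

(iii) If $A\geq0$, the real parts of the operators in \eqref{conv} are non-negative, so $G\geq0$. The other necessary conditions, and the polynomial case, follow as in (ii). Let $\alpha>2$. By (ii) there is a finite-range $A$ with strong limit $G^{1/2}(D)$ and exponent $\alpha/2$. For $z=\e^{\I\pi/4}$ we have
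\begin{equation*}
(h^{-\alpha}A^2-\I)^{-1}=(h^{-\alpha/2}A-z)^{-1}(h^{-\alpha/2}A+z)^{-1}.
\end{equation*}
By Remark~\ref{rem-V}, $G(D)$ is the strong limit of $A^2\geq0$. \qed

\section{Defects, spectral estimates, and the range of scales}\label{sec:spec}

In this section $G$ satisfies Assumption~\ref{ass-G} and is positive, for instance $G(\xi)=\abs{\xi}^{\alpha}$ with $\alpha>1$. For a lattice Hamiltonian $A'$ write
\begin{equation*}
e_h(A')=\norm{J_h(h^{-\alpha}A'-\I)^{-1}K_h-(G(D)-\I)^{-1}}.
\end{equation*}
Let $A$ be given by \eqref{scalar}. Unless $G$ is a polynomial, $e_h(A)$ does not tend to zero, by Theorem~\ref{thm-local}. The obstruction can, however, be removed on a very small set.

\begin{theorem}\label{thm-defect}
There is a constant $K$ with the following property. For $1<\sigma<\alpha$ and small $h$, there are an integer $\ell_h\geq h^{-\sigma}$ and a lattice Hamiltonian $A^{(h)}$, of norm and range at most $K$, such that:
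\begin{enumerate}[\rm(i)]
\item $A^{(h)}(x,y)=A(x,y)$ unless $x$ and $y$ are within distance $K$ of $\ell_h\bZ^d$,
\item $e_h(A^{(h)})\to0$ as $h\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\sigma'\in(\sigma,\alpha)$ and let $J=\lceil\sigma'\log_2(1/h)\rceil$. Then \eqref{regime} holds, and $p_J\geq h^{-\sigma}$ for small $h$. All nodes of scale at least $J$ lie in $p_J\bZ^d$. Modify \eqref{defA} in the layers of scale greater than $J$ as follows: set $\Gamma=0$, and delete every arrow whose head belongs to one of these layers and is located in $p_J\bZ^d$. Each changed matrix element has its row or its column at a site of $p_J\bZ^d$.

The layers of scale greater than $J$ are now disconnected from the others. Their wires meet $p_J\bZ^d$ every $p_J$ steps, so these layers fall apart into directed paths with at most $p_J$ vertices. On such a path $\norm{M^{-1}}\leq p_J\leq2^J$. The modified operator is therefore the orthogonal sum of the compression $\mathsf{A}_J$ and an operator $\mathsf{A}'$ with $\norm{(\mathsf{A}')^{-1}}\leq2^J$. It follows that $\norm{((qh)^{-\alpha}\mathsf{A}'-\I)^{-1}}\leq C2^Jh^{\alpha}\to0$.

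Transform the modified operator as in \eqref{scalar} and put $\ell_h=qp_J$. Then (i) holds, and (ii) follows as in Corollary~\ref{cor-real}.
\end{proof}

Hence $A$ has no spurious low-energy states of positive density. For an interval $\mathcal{I}$ let $\mathcal{N}_L(\mathcal{I})$ be the number of eigenvalues in $\mathcal{I}$ of the restriction of $A$ to $\{0,\dots,L-1\}^d$.

\begin{theorem}\label{thm-ids}
For all real $a<b$,
\begin{equation*}
\lim_{h\to0}\limsup_{L\to\infty}\Bigl\lvert\frac{\mathcal{N}_L([ah^{\alpha},bh^{\alpha}])}{(hL)^d}-\frac{\abs{\{\xi\in\bR^d:a\leq G(\xi)\leq b\}}}{(2\pi)^d}\Bigr\rvert=0.
\end{equation*}
\end{theorem}
\begin{proof}
By \eqref{scalar} it suffices to prove this for $\mathsf{A}$. For fixed $h$, perturbations of rank $O(L^{d-1})$ are irrelevant. Take $J$ as in the preceding proof. We may assume that $2^J$ divides $L$.

On the cube, the modification made there has rank at most $C(L/p_J)^d$, which is $o(h^d)L^d$. The operator $\mathsf{A}'$ is an orthogonal sum of blocks of diameter at most $2^J$, and for small $h$ it has no spectrum in $[ah^{\alpha},bh^{\alpha}]$. So it contributes $O(L^{d-1})$ eigenvalues. It remains to count the eigenvalues of the $2^J\bZ^d$-periodic operator $\mathsf{A}_J$, and we may use periodic boundary conditions.

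Let $F$ be continuous with compact support. Proposition~\ref{prop-res}(ii) and the Stone--Weierstrass theorem give
\begin{equation*}
\norm{F(h^{-\alpha}\mathsf{A}_J)-\iota F(h^{-\alpha}g(D))\iota^{\ast}}\to0.
\end{equation*}
The Floquet fibres of both operators depend continuously on the quasi-momentum, so the same bound holds on the torus $(\bZ/L\bZ)^d$. Let $\ve>0$. Choose $0\leq F\leq1$, first equal to one on $[a,b]$ and supported in $[a-\ve,b+\ve]$, and then equal to one on $[a+\ve,b-\ve]$ and supported in $[a,b]$. By the min-max principle, for small $h$ the number we want lies between the numbers of momenta $\theta\in(2\pi/L)\bZ^d\cap\bT^d$ with $h^{-\alpha}g(\theta)$ in $[a+\ve,b-\ve]$ and in $[a-\ve,b+\ve]$.

Now let $L\to\infty$, then $h\to0$, and then $\ve\to0$. Here we use that $h^{-\alpha}g(h\xi)\to G(\xi)$ locally uniformly, that $g(\theta)\geq c_G\abs{\theta}^{\alpha}$, and that the level sets of $G$ have measure zero.
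\end{proof}

Finally we determine over how many scales a finite-range model can imitate a non-local operator in norm. For $K>0$, $\sigma\geq1$, and $0<h<1$ let
\begin{equation*}
\mathcal{E}_K(h,\sigma)=\inf_{A'}\ \sup_{h^{\sigma}\leq h'\leq h}e_{h'}(A'),
\end{equation*}
where the infimum is over all lattice Hamiltonians with norm and range at most $K$.

\begin{theorem}\label{thm-window}
Assume that $G$ is not a polynomial.
\begin{enumerate}[\rm(i)]
\item If $\sigma<\alpha$ and $K$ is large enough, then $\mathcal{E}_K(h,\sigma)\to0$ as $h\to0$.
\item If $\sigma>\alpha$, there is $c>0$ such that $\liminf_{h\to0}\mathcal{E}_K(h,\sigma)\geq c$ for every $K$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take $A'=A_J$ with $J=\lceil\sigma'\log_2(1/h)\rceil$ and $\sigma<\sigma'<\alpha$. Then \eqref{regime} holds with $h'$ in place of $h$, uniformly for $h'\in[h^{\sigma},h]$. Apply Corollary~\ref{cor-real}.

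(ii) Choose $\beta$ so large that $\kappa=\beta-\alpha-1$ satisfies
\begin{equation}\label{beta}
(\sigma-1)\kappa>(\alpha-1)\beta.
\end{equation}
Fix an integer $N>\beta$, take $\delta$ and $C_{\ast}$ from Corollary~\ref{cor-step}, and put $M_{\ast}=1+C_{\ast}/(1-2^{-\kappa})$. The symbol of $R=(G(D)-\I)^{-1}$ is uniformly continuous, so there is $r>0$ with $\omega_1(R;r)\leq\delta/2$. There is also $t_0\in(0,1]$ with
\begin{equation}\label{rough}
\omega_N(R;rt_0)\geq(M_{\ast}+1)t_0^{\beta}.
\end{equation}
Otherwise $\omega_N(R;t)\leq Ct^{\beta}$ for all $t$. By homogeneity this is \eqref{crit}, and $G$ would be a polynomial. Let $c=\min\{\delta/8,2^{-N-1}t_0^{\beta}\}$.

Suppose that $h$ is small, that $A'$ has norm and range at most $K$, and that $e_{h'}(A')\leq c$ for all $h'\in[h^{\sigma},h]$. Define $R_{h'}$ and $M_{h'}$ from $A'$ as in section~\ref{sec:local}. By \eqref{transfer} we have $\omega_1(R_{h'};h'r)\leq\delta$ for these $h'$. Differentiating the resolvent as in Proposition~\ref{prop-small} gives
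\begin{equation*}
\omega_N(R_h;ht)\leq C_K\min\{1,h^{1-\alpha}t\}^N,\quad\text{and hence}\quad M_h\leq C_Kh^{-(\alpha-1)\beta}.
\end{equation*}
Apply Corollary~\ref{cor-step} $n=\lfloor(\sigma-1)\log_2(1/h)\rfloor$ times. For $h'=2^{-n}h$ and small $h$ we obtain
\begin{equation*}
M_{h'}\leq2^{-\kappa n}M_h+M_{\ast}-1\leq M_{\ast},
\end{equation*}
by \eqref{beta}. Using \eqref{transfer} once more,
\begin{equation*}
\omega_N(R;rt_0)\leq M_{\ast}t_0^{\beta}+2^Nc+o(1)\leq(M_{\ast}+\tfrac12)t_0^{\beta}+o(1).
\end{equation*}
For small $h$ this contradicts \eqref{rough}.
\end{proof}

\end{document}
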